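\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newenvironment{proof}{\noindent{\bf Proof: }}{\hfill$\blacksquare$\medskip}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Hil}{\mathcal{H}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\av}[1]{\langle #1\rangle}

\title{The Spectral Gap of the Ferromagnetic Spin-$S$ XXZ Chain\\ up to a Bounded Error}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\noindent{\bf Abstract:}
We determine the spectral gap above the kink ground states of the ferromagnetic spin-$S$ XXZ chain, with an error no larger than an absolute constant times the gap of the spin-$\frac12$ chain. The leading term is $S$ times the gap of a spin-wave Jacobi operator. The estimate holds for every spin, anisotropy $\Delta>1$, magnetization and length, and for the infinite chain. It proves the large-spin conjecture of Koma, Nachtergaele and Starr. We also prove that the gap is at least $1-\Delta^{-1}$ for every spin. For the infinite chain, the two results give the order of magnitude of the gap for all values of the parameters.

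\medskip
\noindent{\bf Keywords:} XXZ chain, kink states, spectral gap, spin waves, large-spin limit.

\section{Introduction}

For $S\in\{\frac12,1,\frac32,\dots\}$ and $\Delta>1$, the spin-$S$ kink Hamiltonian on $[1,L]$ is
\begin{equation}\label{ham}
H=\sum_{x=1}^{L-1}\Big[S^2-S^{(3)}_xS^{(3)}_{x+1}-\Delta^{-1}\big(S^{(1)}_xS^{(1)}_{x+1}+S^{(2)}_xS^{(2)}_{x+1}\big)+\kappa S\big(S^{(3)}_x-S^{(3)}_{x+1}\big)\Big],
\end{equation}
where $\kappa=\sqrt{1-\Delta^{-2}}$. We write $\Delta=\cosh\eta$ and $q=e^{-\eta}\in(0,1)$. In each sector $\sum_xS^{(3)}_x=M$ there is exactly one ground state, and its energy is zero \cite{ASW}. For $|M|<SL$ let $\gamma_L(S,M)$ be the lowest nonzero eigenvalue in the sector. For the infinite chain, the kink ground states are labelled by a renormalized magnetization $M\in\Z$ \cite{GW,KN2}. We denote the gap in that sector by $\gamma(S,M)$; its definition is recalled in Section \ref{sec:inf}. It is an even, $2S$-periodic function of $M$.

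For spin $\frac12$ the gap is known exactly.

\begin{proposition}[Koma and Nachtergaele \cite{KN1}]\label{KN}
For $L\ge2$ and $|M|<L/2$,
$$\gamma_L(\tfrac12,M)=g_L:=1-\Delta^{-1}\cos(\pi/L).$$
For the infinite chain, $\gamma(\frac12,M)=1-\Delta^{-1}$.
\end{proposition}

For higher spin, Starr's thesis \cite[Theorem 3.2.3]{St} and the paper of Koma, Nachtergaele and Starr \cite{KNS} prove that $\gamma(S,M)>0$. The proof is by contradiction and gives no value for the gap. The thesis conjectures that $S^{-1}\gamma(S,0)$ has a limit as $S\to\infty$ \cite[Conjecture 3.7.1, second assertion]{St}. In \cite{KNS} the limit is predicted for every magnetization, as follows.

For $r\in\mathbb R$ put $c_x=\cosh\eta(x-r)$ and $t_x=\tanh\eta(x-r)$. The spin-wave operator $W$ is defined by
\begin{equation}\label{W}
\av{v,Wv}=\frac1\Delta\sum_x\frac{(c_{x+1}v_{x+1}-c_xv_x)^2}{c_xc_{x+1}} .
\end{equation}
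Its kernel is spanned by $(1/c_x)$. On $[1,L]$ we fix $r$ by $\sum_{x=1}^Lt_x=\mu$ and call the gap of this matrix $u_L(\mu)$. On $\Z$ we fix $r$ by $\lim_{\ell\to\infty}\sum_{x=-\ell+1}^{\ell}t_x=\mu$ and call the gap $u(\mu)$. In the latter case
\begin{equation}\label{Wz}
(Wv)_x=\epsilon_xv_x-\Delta^{-1}(v_{x-1}+v_{x+1}),\qquad \epsilon_x=\frac{2c_x^2}{c_{x-1}c_{x+1}} .
\end{equation}
Conjecture 2.5 of \cite{KNS} states that $S^{-1}\gamma(S,\mu S)\to u(\mu)$.

Caputo and Martinelli \cite{CM} proved that the gap is of order $S$, with unspecified constants depending on $\Delta$. Michoel and Nachtergaele \cite{MN} proved that $H/S$ converges to the second quantization of $W$ in the strong resolvent sense. This does not rule out spectrum below $u(\mu)$. They obtained convergence of the spectrum after adding a pinning field, and noted that the conjecture itself remained open. Mulherkar, Nachtergaele, Sims and Starr \cite{MNSS} treated the low-lying eigenvalues by perturbation theory, for $\Delta$ large compared with $S$. To our knowledge these are the strongest earlier results.

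\subsection{Main Results}

\begin{theorem}\label{main}
There is an absolute constant $C$ such that the following hold for all $S$ and all $\Delta>1$.

a) For $L\ge2$ and every sector with $|M|<SL$,
$$\big|\gamma_L(S,M)-S\,u_L(M/S)\big|\le C\big(1-\Delta^{-1}\cos(\pi/L)\big).$$

b) For every $M\in\Z$,
$$\big|\gamma(S,M)-S\,u(M/S)\big|\le C\,(1-\Delta^{-1}).$$
\end{theorem}

When the leading term is smaller than the error, the next theorem takes over. It is the existence theorem of \cite{St,KNS} with an explicit constant, and its proof uses neither Proposition \ref{KN} nor the quantum group.

\begin{theorem}\label{explicit}
For all $S$, $\Delta>1$, $L$ and $M$, both $\gamma_L(S,M)$ and $\gamma(S,M)$ are at least
$$2S-\sqrt{(2S-1)^2+(4S-1)\Delta^{-2}}\ \ge\ 1-\Delta^{-1}.$$
\end{theorem}

Equality holds for the infinite spin-$\frac12$ chain. We write $X\asymp Y$ if $X/Y$ lies between two positive absolute constants.

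\begin{corollary}\label{cor}
a) If $S\to\infty$ and $M/S\to\mu$, then $S^{-1}\gamma(S,M)\to u(\mu)$.

b) For all $S$, $\Delta>1$ and $M$,
$$\gamma(S,M)\asymp(1-\Delta^{-1})\Big(1+\frac S\Delta+\operatorname{dist}(M,2S\Z)\Big).$$

c) For each $\Delta$ and all sufficiently large $S$, every $\gamma(S,M)$ is strictly smaller than $2S(1-\Delta^{-1})$, the gap above the translation invariant ground states.
\end{corollary}

\noindent{\bf Remark:} Part a) is the conjecture of \cite{KNS}. As a uniform bound, the error in Theorem \ref{main} is of optimal order. Indeed, for any fixed $S$, letting $\Delta\to\infty$ gives $Su(0)\to0$ by Lemma \ref{usize}, while $\gamma(S,0)\ge1-\Delta^{-1}\to1$. We have not computed $C$. We do not treat the other conjectures of \cite{KNS}, or the assertion of \cite{St} about its auxiliary lower bound $\tilde\gamma$.

\medskip
In Section \ref{sec:boson} we write $H^2$ in terms of an operator acting on the gradient of a state. This is a Bochner identity, a method developed for particle systems by Boudou, Caputo, Dai Pra and Posta \cite{BCDP}. Schwinger bosons are used for frustration free chains in \cite{AAH}. Section \ref{sec:explicit} proves Theorem \ref{explicit} by applying that operator to a positive test vector, in the spirit of \cite{CW}. The test vector is an exponential of the height function, a standard device for the asymmetric exclusion process (see \cite{LL}).

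Section \ref{sec:ladder} contains the key estimate: in any state of energy $E$, the mean spin at each site is within $O(1+\sqrt{E/g_L})$ of its classical value, however large $S$ is. This is an inequality of transportation-information type \cite{GLWY}, and its proof uses one leg of the spin ladder of \cite{St,KNS}. Theorem \ref{main}a) is proved in Section \ref{sec:proof}, and the infinite chain is treated in Section \ref{sec:inf}.

Throughout, $C$ and the constants in $O(\cdot)$ are absolute and may change from line to line. All vectors are real.

\section{Boson Representation}\label{sec:boson}

Let
$$N=2S,\qquad N'=N-1,\qquad p=\frac1{1+q^2},\qquad p'=\frac{q^2}{1+q^2},\qquad g=g_L .$$
Then $p+p'=1$, $p-p'=\kappa$, $2\sqrt{pp'}=\Delta^{-1}$ and $1-q\le\kappa\le\sqrt{2g}$.

At each site $y$ take two bosons $a_y,b_y$. We say that $n_y=b_y^*b_y$ counts particles, that $m_y=a_y^*a_y$ counts holes, and that $m_y+n_y$ is the capacity of $y$. With $S_y^{(3)}=(m_y-n_y)/2$ and $S_y^+=a_y^*b_y$, the sector $M$ is the space $\Hil$ in which all capacities are $N$ and there are $K=SL-M$ particles. Expanding the product shows that
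\begin{equation}\label{A}
H=\sum_{x=1}^{L-1}A_x^*A_x,\qquad A_x=\sqrt p\,a_xb_{x+1}-\sqrt{p'}\,b_xa_{x+1}.
\end{equation}
We use (\ref{A}) to define $H$ for arbitrary capacities. The operator $A_x$ maps $\Hil$ to the space $\Hil_x$ with $K-1$ particles, capacity $N'$ at $x$ and $x+1$, and capacity $N$ elsewhere.

We regard vectors as functions of the configuration $\xi=(m_y,n_y)_y$. The function
$$\Omega(\xi)=\prod_y\frac{q^{y(n_y-m_y)/2}}{\sqrt{m_y!\,n_y!}}$$
satisfies $a_y\Omega=q^{-y/2}\Omega$ and $b_y\Omega=q^{y/2}\Omega$, so $A_x\Omega=0$. Its restrictions $\Omega_x$ to $\Hil_x$ are therefore ground states. Its normalized restriction to $\Hil$ is the kink state $\Psi$.

Define a symmetric, block tridiagonal operator $R$ on $\bigoplus_{x=1}^{L-1}\Hil_x$ by
$$R_{xx}=H+N+\kappa(n_{x+1}-n_x),\qquad R_{x,x+1}=-\sqrt{pp'}\,\big(a_{x+2}^*a_x+b_{x+2}^*b_x\big).$$
We call $\phi=(\phi_x)$ a gradient if $\phi_x=A_x\psi$ for some $\psi\in\Hil$ and all $x$.

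\begin{lemma}\label{bochner}
If $\phi$ is the gradient of $\psi$, then $\|\phi\|^2=\av{\psi,H\psi}$ and $\av{\phi,R\phi}=\|H\psi\|^2$. Hence $\gamma_L(S,M)$ is the minimum of $\av{\phi,R\phi}$ over gradients of norm one.
\end{lemma}

\begin{proof}
The $A_x$ commute, so $A_x\phi_y=A_y\phi_x$. Therefore
$$\|H\psi\|^2=\sum_{x,y}\av{\phi_x,A_xA_y^*\phi_y}=\sum_{x,y}\|A_y\phi_x\|^2+\sum_{x,y}\av{\phi_x,[A_x,A_y^*]\phi_y}.$$
The first sum on the right is $\sum_x\av{\phi_x,H\phi_x}$. The commutator vanishes for $|x-y|\ge2$ and equals $R_{x,x+1}$ for $y=x+1$. For $y=x$ it is $p(m_x+n_{x+1}+1)+p'(n_x+m_{x+1}+1)$, which is $N+\kappa(n_{x+1}-n_x)$ on $\Hil_x$.
\end{proof}

Given unit vectors $\psi_x\in\Hil_x$, write $\av{\cdot}_x$ for the expectation in $\psi_x$, and let $E_x=\av H_x$. Define two symmetric tridiagonal matrices by
\begin{align*}
\cJ^{(1)}_{xx}=\cJ^{(2)}_{xx}&=N+\kappa\av{n_{x+1}-n_x}_x,\\
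\cJ^{(1)}_{x,x+1}&=-\sqrt{pp'}\Big(\sqrt{\av{m_{x+2}}_x\av{m_x}_{x+1}}+\sqrt{\av{n_{x+2}}_x\av{n_x}_{x+1}}\Big),\\
\cJ^{(2)}_{x,x+1}&=-\sqrt{\av{p'm_{x+2}+p\,n_{x+2}}_x\,\av{p\,m_x+p'n_x}_{x+1}} .
\end{align*}

\begin{lemma}\label{reduce}
Let $w_x\ge0$ and $\phi_x=w_x\psi_x$. Then, for $i=1,2$,
$$\av{\phi,R\phi}\ge\sum_xw_x^2E_x+\av{w,\cJ^{(i)}w}.$$
If $\psi_x=\Omega_x/\|\Omega_x\|$ for all $x$, then equality holds and $\phi$ is a gradient.
\end{lemma}

\begin{proof}
The number $-\av{\psi_x,R_{x,x+1}\psi_{x+1}}$ is the inner product of the pairs
$$\big(\sqrt{p'}\,a_{x+2}\psi_x,\ \sqrt p\,b_{x+2}\psi_x\big)\quad\text{and}\quad\big(\sqrt p\,a_x\psi_{x+1},\ \sqrt{p'}\,b_x\psi_{x+1}\big).$$
Apply Cauchy-Schwarz to each component for $i=1$, and to the whole pair for $i=2$. With $\Omega_x,\Omega_{x+1}$ in place of $\psi_x,\psi_{x+1}$ the two pairs coincide, which gives equality.

Let $h_x=\sum_{y>x}n_y$. Then $A_xh_x\Psi=\sqrt p\,a_xb_{x+1}\Psi$ is a positive multiple of $\Omega_x$, and $A_yh_x\Psi=0$ for $y\ne x$. So in the last case $\phi$ is the gradient of
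\begin{equation}\label{trial}
\sum_x\theta_xh_x\Psi,\qquad \theta_x=\frac{w_x}{\av{\Psi,p\,m_xn_{x+1}\Psi}^{1/2}} .
\end{equation}
\end{proof}

We shall compare these matrices with their classical counterpart. Take $\mu=M/S$ and $\rho_y=(1-t_y)/2$, so that
$$\frac{\rho_y}{1-\rho_y}=q^{2(y-r)},\qquad N\sum_y\rho_y=K,\qquad 0\le\rho_y-\rho_{y+1}\le\kappa .$$
By (\ref{W}), $W=2B^*B$ with $(Bv)_x=(c_{x+1}v_{x+1}-c_xv_x)/\sqrt{2\Delta c_xc_{x+1}}$. Since $B^*$ is injective, $\lambda:=u_L(\mu)/2$ is the lowest eigenvalue of $J=BB^*$. The entries of $J$ are
\begin{equation}\label{J}
J_{xx}=1+\kappa(\rho_{x+1}-\rho_x),\qquad J_{x,x+1}=-\frac{c_{x+1}}{2\Delta\sqrt{c_xc_{x+2}}} .
\end{equation}
Replacing each expectation of $n_y$ by $N\rho_y$, and each expectation of $m_y$ by $N(1-\rho_y)$, turns both $\cJ^{(1)}$ and $\cJ^{(2)}$ into $NJ$.

We have $1-\kappa^2\le J_{xx}\le1$. From $c_xc_{x+2}=c_{x+1}^2+\sinh^2\eta$ we get $\frac1{2\Delta^2}\le-J_{x,x+1}\le\frac1{2\Delta}$. The trial vector $\sin(\pi x/L)$ therefore gives
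\begin{equation}\label{lam}
0\le\lambda\le1-\Delta^{-2}\cos(\pi/L)\le2g .
\end{equation}
Also, for $w\ge0$ and with the convention $w_0=w_L=0$,
\begin{equation}\label{grad}
\sum_{x=0}^{L-1}(w_{x+1}-w_x)^2\le2\av{w,Jw}+4g\|w\|^2 .
\end{equation}

\section{A Lower Bound for Every Spin}\label{sec:explicit}

\begin{proof}{\bf(of Theorem \ref{explicit} for finite $L$)}
In the configuration basis the off-diagonal entries of the symmetric matrix $R$ are nonpositive. So for any vector $\chi$ with strictly positive entries, $R$ is bounded below by the smallest of the entrywise ratios $(R\chi)/\chi$. Let $z\in[1,1/q]$ solve
\begin{equation}\label{z}
N(p/z-p'z)=\kappa N',
\end{equation}
and take
$$\chi_x=z^{\mathcal N_x}\Omega_x,\qquad \mathcal N_x=\sum_{y<x}m_y+\sum_{y>x+1}n_y .$$

We compute the ratio at a configuration of $\Hil_x$. For a function $f$,
$$\frac{A_y^*A_y(f\Omega)}{\Omega}=p'n_ym_{y+1}(f-f^{\rightarrow})+p\,m_yn_{y+1}(f-f^{\leftarrow}),$$
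where the arrow means that one particle has been moved across the bond $(y,y+1)$ in that direction. For $y=x\pm1$ a move to the right raises $\mathcal N_x$ by one, and a move to the left lowers it by one. Moves across the other bonds do not change $\mathcal N_x$. Next,
$$\frac{R_{x,x+1}\chi_{x+1}}{\chi_x}=-z^{m_x-n_{x+2}}\big(p'z\,m_{x+2}+p\,n_{x+2}\big),\qquad
\frac{R_{x,x-1}\chi_{x-1}}{\chi_x}=-z^{n_{x+1}-m_{x-1}}\big(p'z\,n_{x-1}+p\,m_{x-1}\big).$$
Put $P(k)=z^{-k}\big(p'z(N-k)+pk\big)$ and
$$F(i,j,k)=z^iP(k)+p'(z-1)j(N-k)-p(1-z^{-1})(N'-j)k .$$
Collecting terms,
\begin{equation}\label{ratio}
\frac{(R\chi)_x}{\chi_x}=N-\kappa N'+\kappa(m_x+n_{x+1})-F(m_x,n_{x+1},n_{x+2})-F(n_{x+1},m_x,m_{x-1}).
\end{equation}
The first $F$ is absent when $x=L-1$, and the second is absent when $x=1$.

We claim that for integers $0\le i,j\le N'$ and $0\le k\le N$,
\begin{equation}\label{claim}
F(i,j,k)\le P(0)+\tfrac\kappa2(i+j).
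\end{equation}
By (\ref{z}),
$$P(k+1)-P(k)=z^{-k}d_k,\qquad d_k=(1-z^{-1})\big[pN'-(p-p'z)k\big].$$
The $d_k$ form a nonincreasing arithmetic progression from $d_0=pN'(1-z^{-1})$ to $d_{N'}=p'N'(z-1)\ge0$. Let $\Sigma(k)=\sum_{l<k}d_l$. Using (\ref{z}) again,
$$\Sigma(N)=\tfrac N2(d_0+d_{N'})=\tfrac12\kappa N',\qquad z^{N'}P(N)=P(0)+\kappa N'.$$
For $0\le k\le N'$, the increment of $P$ at $k$ is at most $d_k$, and that of $z^{N'}P$ is at least $d_k$. Summing the former up from $0$ and the latter down from $N$ gives
$$z^iP(k)\le P(0)+\Sigma(k)+\tfrac\kappa2 i$$
for $i=0$ and for $i=N'$. By convexity it holds for all $0\le i\le N'$.

The sum of $\Sigma(k)$ and the last two terms of $F$ is affine in $j$. At $j=0$ it equals $\Sigma(k)-kd_0\le0$. At $j=N'$ it equals $\Sigma(k)+(N-k)d_{N'}\le\Sigma(N)=\kappa N'/2$. So it is at most $\kappa j/2$, and (\ref{claim}) follows.

The right side of (\ref{claim}) is positive, so it also bounds an absent term. Thus (\ref{ratio}) is at least
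$$N-\kappa N'-2p'zN=N-N(p/z+p'z)=N-\sqrt{\kappa^2N'^2+\Delta^{-2}N^2}.$$
The radicand equals $N'^2+(2N'+1)\Delta^{-2}$, which is at most $(N'+\Delta^{-1})^2$. Lemma \ref{bochner} completes the proof.
\end{proof}

\section{Spin Ladder Estimates}\label{sec:ladder}

In this section $N\ge2$, and $\psi$ is a unit vector in any one of the spaces $\Hil_1,\dots,\Hil_{L-1}$. We write $\av\cdot$ for its expectations, $E=\av H$, and $N_y\in\{N',N\}$ for the capacities. Define
$$\delta_y=(1-\rho_y)n_y-\rho_ym_y=n_y-N_y\rho_y,\qquad s_y=(1-\rho_y)n_y+\rho_ym_y,\qquad\Theta=1+\sum_ys_y .$$
Then $|\delta_y|\le s_y\le\min(N,\Theta)$. There are $K-1$ particles and two of the capacities are reduced, so $\vartheta=\sum_y\delta_y$ is a constant with $|\vartheta|\le1$.

Fix any site $x$. For $y\ne x$ define
$$U_y=\sqrt{(1-\rho_x)\rho_y}\;b_xa_y\psi,\qquad V_y=\sqrt{\rho_x(1-\rho_y)}\;a_xb_y\psi .$$
These are functions of a configuration $\xi$ whose capacities at $x$ and $y$ have each been lowered by one. Let $\xi'$ be $\xi$ with a particle added at $x$ and a hole at $y$. Let $\xi''$ be $\xi$ with a hole added at $x$ and a particle at $y$. For a function $G$ we abbreviate $G'=G(\xi')$ and $G''=G(\xi'')$. Then
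\begin{equation}\label{UV}
\sum_\xi G'U_y^2=\av{G\,(1-\rho_x)n_x\,\rho_ym_y},\qquad\sum_\xi G''V_y^2=\av{G\,\rho_xm_x\,(1-\rho_y)n_y}.
\end{equation}

The first lemma bounds exchanges at all distances by the nearest neighbor energy.

\begin{lemma}\label{move}
$\displaystyle\sum_{y\ne x}\sum_\xi\frac N{N+\Theta'}\,(U_y-V_y)^2\le\frac{16E}g$.
\end{lemma}

\begin{proof}
Realize each site $y$ as the symmetric tensors in $(\mathbb C^2)^{\otimes N_y}$, and call the chain of first tensor factors the leg. Then $a_y$ and $b_y$ act as $\sqrt{N_y}\langle\uparrow|$ and $\sqrt{N_y}\langle\downarrow|$ on the leg spin at $y$. Hence $E\ge N'^2\av{H^{\rm leg}}$, where $H^{\rm leg}$ is the spin-$\frac12$ kink Hamiltonian on the leg. Let $\psi^\perp$ be the component of $\psi$ orthogonal to $\ker H^{\rm leg}$. By Proposition \ref{KN},
\begin{equation}\label{perp}
\|\psi^\perp\|^2\le\frac E{N'^2g}\le\frac{4E}{N^2g}.
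\end{equation}

We have $U_y-V_y=\sqrt{N_xN_y}\,D_y\psi$, where
$$D_y=\sqrt{(1-\rho_x)\rho_y}\,\langle\downarrow_x\uparrow_y|-\sqrt{\rho_x(1-\rho_y)}\,\langle\uparrow_x\downarrow_y|$$
acts on the leg. In a spin-$\frac12$ ground state, moving a down spin from $x$ to $y$ multiplies the amplitude by $q^{y-x}$. So $D_y$ annihilates $\ker H^{\rm leg}$, and $D_y\psi=D_y\psi^\perp$.

Let $\tau_j$ equal $1-\rho_j$ if the leg spin at $j$ is down, and $\rho_j$ if it is up. Put $T_y=2+\sum_{j\ne x,y}\tau_j$. The vector $D_y\psi$ is symmetric at every site. Under the weights given by its squared amplitudes, the conditional mean of $\tau_j$ given $\xi$ is therefore $s_j/N_j\le2s_j/N$, for $j\neq x,y$. By Jensen's inequality the conditional mean of $1/T_y$ is at least $N/(2N+2\Theta')$. Hence
$$\sum_\xi\frac N{N+\Theta'}(U_y-V_y)^2\le2N^2\av{\psi^\perp,D_y^*T_y^{-1}D_y\psi^\perp}.$$
By Cauchy-Schwarz, $D_y^*D_y\le2\tau_x\tau_y\le2\tau_y$. Also $T_y$ does not involve the sites $x,y$, and $T_y\ge\sum_j\tau_j$. So
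$$\sum_{y\ne x}D_y^*T_y^{-1}D_y\le2\sum_y\frac{\tau_y}{\sum_j\tau_j}=2 .$$
Now apply (\ref{perp}).
\end{proof}

\begin{lemma}\label{profile}
Let $\omega=\av{s_x(\Theta^{-1}+N^{-1})}$, so that $\omega\le2$. Then
$$\av{\delta_x}^2\le C\omega\,(1+E/g),\qquad\av{\delta_x^2}\le C(N+E/g).$$
\end{lemma}

\begin{proof}
Consider the current from $x$ to $y$,
$$j_y=(1-\rho_x)n_x\,\rho_ym_y-\rho_xm_x\,(1-\rho_y)n_y=\tfrac12(\delta_xs_y-s_x\delta_y).$$
The last expression vanishes at $y=x$. Summing it over $y$ and using the conservation law gives
\begin{equation}\label{identity}
\delta_x\Theta=2\sum_{y\ne x}j_y+\delta_x+\vartheta s_x .
\end{equation}
Let $\varphi$ be either $1$ or $\delta_x$, and let $G=\varphi/\Theta$. Multiply (\ref{identity}) by $G$ and use (\ref{UV}). This yields
$$|\av{\varphi\delta_x}|\le2|I_1|+2|I_2|+2\av{|\varphi|s_x/\Theta},$$
where
$$I_1=\sum_{y,\xi}G'(U_y-V_y)(U_y+V_y),\qquad I_2=\sum_{y,\xi}(G'-G'')V_y^2 .$$
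By (\ref{UV}), any function $Q\ge0$ satisfies
\begin{equation}\label{Q}
\sum_{y,\xi}\big(Q'U_y^2+Q''V_y^2\big)\le\av{Qs_x\Theta}.
\end{equation}
Moreover $|\Theta'-\Theta''|\le2$, so that $\frac13\le\Theta'/\Theta''\le3$, and $|\varphi'-\varphi''|\le1$. Cauchy-Schwarz, Lemma \ref{move} and (\ref{Q}) give
$$I_1^2\le\frac{16E}g\sum_{y,\xi}\frac{\varphi'^2(N+\Theta')}{N\Theta'^2}(U_y+V_y)^2\le\frac{CE}g\,\big\langle(1+\varphi^2)\,s_x(\Theta^{-1}+N^{-1})\big\rangle .$$

If $\varphi=1$, then $|G'-G''|\le6/\Theta''^2$, so $|I_2|\le6\omega$ by (\ref{Q}). Thus $|\av{\delta_x}|\le C(\sqrt{\omega E/g}+\omega)$, which implies the first bound.

If $\varphi=\delta_x$, then $|\delta_x|\le\Theta$ gives $|G'-G''|\le9/\Theta''$, so $|I_2|\le9N$. Thus
$$\av{\delta_x^2}\le C\sqrt{E/g}\,\big(1+\av{\delta_x^2}\big)^{1/2}+CN,$$
which implies the second bound.
\end{proof}

Near the isotropic point we also need a better estimate for differences. Let $\hat\delta_y=\delta_y/N_y$.

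\begin{lemma}\label{diff}
For $1\le y<L$, $\ \kappa N\,|\av{\hat\delta_{y+1}-\hat\delta_y}|\le C\big(g+\sqrt{gE}+E/N\big)$.
\end{lemma}

\begin{proof}
Let $j=p'n_ym_{y+1}-p\,m_yn_{y+1}$. Its expectation is the difference of the squared norms of $\sqrt{p'}\,b_ya_{y+1}\psi$ and $\sqrt p\,a_yb_{y+1}\psi$. So $|\av j|\le2N\|A_y\psi\|\le2N\sqrt E$. Since $p'\rho_y(1-\rho_{y+1})=p(1-\rho_y)\rho_{y+1}$,
$$\frac j{N_yN_{y+1}}=(p'+\kappa\rho_{y+1})\hat\delta_y-(p-\kappa\rho_y)\hat\delta_{y+1}+\kappa\hat\delta_y\hat\delta_{y+1}.$$
Both coefficients in parentheses are within $\kappa/2$ of $\frac12$. By Lemma \ref{profile},
$$N|\av{\hat\delta_{y+1}-\hat\delta_y}|\le C\Big(\sqrt E+\kappa\sqrt{1+E/g}+\kappa\,\frac{N+E/g}N\Big).$$
Multiply by $\kappa$ and use $\kappa^2\le2g$.
\end{proof}

\section{Proof of the Main Theorem}\label{sec:proof}

\begin{proposition}\label{compare}
There are absolute constants $q_0\in(0,\frac12]$ and $C$ with the following property. Let $\cJ=\cJ^{(1)}$ if $q\le q_0$, and $\cJ=\cJ^{(2)}$ if $q>q_0$. Then for $N\ge2$, any unit vectors $\psi_x\in\Hil_x$ and any $w\ge0$,
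$$\big|\av{w,(\cJ-NJ)w}\big|\le C\av{w,Jw}+Cg\|w\|^2+\Big(\frac34+\frac CN\Big)\sum_xw_x^2E_x .$$
\end{proposition}

\begin{proof}
{\it Small $q$.} Suppose $q\le\frac12$, so that $g\ge\frac15$. By Lemma \ref{profile},
$$|\cJ^{(1)}_{xx}-NJ_{xx}|\le C\sqrt{1+E_x}.$$

For the off-diagonal entries, consider a site $y$ of capacity $N$, in a state of energy $E$ as in Section \ref{sec:ladder}. Put $\varepsilon=|\sqrt{\av{n_y}}-\sqrt{N\rho_y}|$ and $\sigma^2=\sum_j\rho_j(1-\rho_j)$. We have $\av{s_y}\le\av{n_y}+N\rho_y$ and $\Theta\ge1+N\sigma^2/2$. Lemma \ref{profile} gives
\begin{equation}\label{hell}
\varepsilon^2\le\frac{\av{\delta_y}^2}{\av{n_y}+N\rho_y}\le C(1+E)\Big(\frac1{1+N\sigma^2/2}+\frac1N\Big)\le C(1+E).
\end{equation}
We claim that, for every site $j$,
\begin{equation}\label{hell2}
qN\rho_j\,\varepsilon^2\le C(1+E).
\end{equation}
If $\rho_y\ge\frac12$, the first inequality of (\ref{hell}) and Lemma \ref{profile} give $\varepsilon^2\le C(1+E)/N$, which suffices. If $\rho_y<\frac12$, it suffices by (\ref{hell}) to show that $q\rho_j\le4\sigma^2$. This is clear when $\rho_j\le\frac12$. When $\rho_j>\frac12$, the ratio $\rho/(1-\rho)$ passes through $1$ between $j$ and $y$, in steps of $q^2$. At some site it therefore lies in $[q,1/q]$, and there $\rho(1-\rho)\ge q/4$. This proves (\ref{hell2}).

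Let $\varepsilon$ refer to the site $x+2$ in the state $\psi_x$, and $\tilde\varepsilon$ to the site $x$ in the state $\psi_{x+1}$. Then
$$\Big|\sqrt{\av{n_{x+2}}_x\av{n_x}_{x+1}}-N\sqrt{\rho_{x+2}\rho_x}\Big|\le\sqrt{N\rho_x}\,\varepsilon+\sqrt{N\rho_{x+2}}\,\tilde\varepsilon+\varepsilon\tilde\varepsilon .$$
The same estimates hold for holes, with $1-\rho$ in place of $\rho$. Since $\sqrt{pp'}\le q$, we conclude that
$$|\cJ^{(1)}_{x,x+1}-NJ_{x,x+1}|\le C\Big(\sqrt{1+E_x}+\sqrt{1+E_{x+1}}+q\sqrt{(1+E_x)(1+E_{x+1})}\Big).$$
By the arithmetic-geometric mean inequality,
$$\big|\av{w,(\cJ^{(1)}-NJ)w}\big|\le C\|w\|^2+\big(\tfrac12+Cq\big)\sum_xw_x^2E_x .$$
We fix $q_0\le\frac12$ so that $Cq_0\le\frac14$. As $g\ge\frac15$, the proposition holds for $q\le q_0$.

\smallskip
{\it Large $q$.} Now let $q>q_0$. By Lemma \ref{profile} and $\kappa^2\le2g$, every site $y$ satisfies
\begin{equation}\label{kd}
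\kappa|\av{\delta_y}_x|\le C\sqrt{g+E_x},\qquad\kappa^2|\av{\delta_y}_x|\le C\big(g+\sqrt{gE_x}\big).
\end{equation}
The diagonal entries obey
$$\cJ_{xx}-NJ_{xx}=\kappa\av{\delta_{x+1}-\delta_x}_x+\kappa(\rho_x-\rho_{x+1})=\kappa\av{\delta_{x+1}-\delta_x}_x+O(g).$$
Next, $\cJ_{x,x+1}=-\sqrt{XY}$, where $X=p'N+\kappa\av{n_{x+2}}_x$ and $Y=pN-\kappa\av{n_x}_{x+1}$. These numbers and their classical values lie in $[p'N,pN]$. On $[p'N,pN]^2$ both partial derivatives of $\sqrt{XY}$ lie between $q/2$ and $1/(2q)$, so they equal $\frac12+O(\kappa)$. The mean value theorem and (\ref{kd}) give
$$\cJ_{x,x+1}-NJ_{x,x+1}=-\frac\kappa2\big(\av{\delta_{x+2}}_x-\av{\delta_x}_{x+1}\big)+O\big(g+\sqrt{gE_x}+\sqrt{gE_{x+1}}\big).$$
With $w_0=w_L=0$, it follows that
$$\av{w,(\cJ-NJ)w}=\kappa\sum_xw_x\av{Z_x}_x+O\Big(\sum_xw_x(w_{x-1}+w_x+w_{x+1})\big(g+\sqrt{gE_x}\big)\Big),$$
where
$$Z_x=w_x(\delta_{x+1}-\delta_x)-w_{x+1}\delta_{x+2}+w_{x-1}\delta_{x-1}.$$
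Set $\hat\delta_0=\hat\delta_1$ and $\hat\delta_{L+1}=\hat\delta_L$. Then, on $\Hil_x$,
\begin{align*}
Z_x={}&w_x\big[N'(\hat\delta_{x+1}-\hat\delta_x)-N(\hat\delta_{x+2}-\hat\delta_{x-1})\big]\\
&-(w_{x+1}-w_x)N\hat\delta_{x+2}-(w_x-w_{x-1})N\hat\delta_{x-1}.
\end{align*}
We apply Lemma \ref{diff} to the first line and (\ref{kd}) to the second, and obtain
$$\kappa|\av{Z_x}_x|\le Cw_x\Big(g+\sqrt{gE_x}+\frac{E_x}N\Big)+C\sqrt{g+E_x}\,\big(|w_{x+1}-w_x|+|w_x-w_{x-1}|\big).$$
The arithmetic-geometric mean inequality now gives
$$\big|\av{w,(\cJ-NJ)w}\big|\le\Big(\frac34+\frac CN\Big)\sum_xw_x^2E_x+Cg\|w\|^2+C\sum_x(w_{x+1}-w_x)^2 .$$
By (\ref{grad}), this is the stated bound.
\end{proof}

\begin{proof}{\bf(of Theorem \ref{main}a)}
Recall that $Su_L(M/S)=N\lambda$. For $N=1$ the result follows from Proposition \ref{KN} and (\ref{lam}). Let $N\ge2$, and let $C$ be the constant of Proposition \ref{compare}.

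For the upper bound take $\psi_x=\Omega_x/\|\Omega_x\|$, so that $E_x=0$. For every unit vector $w\ge0$, Lemma \ref{reduce} and Proposition \ref{compare} provide a gradient $\phi$ of norm one with
\begin{equation}\label{upper}
\av{\phi,R\phi}\le(N+C)\av{w,Jw}+Cg .
\end{equation}
The lowest eigenvector of $J$ can be chosen nonnegative. So Lemma \ref{bochner} and (\ref{lam}) give $\gamma_L(S,M)\le N\lambda+3Cg$.

For the lower bound let $\phi$ be a minimizing gradient in Lemma \ref{bochner}. Write $\phi_x=w_x\psi_x$ with $w_x\ge0$ and $\|\psi_x\|=1$. If $N\ge4C$, the term $\sum_xw_x^2E_x$ in Lemma \ref{reduce} absorbs the last term in Proposition \ref{compare}. Hence
$$\gamma_L(S,M)\ge(N-C)\av{w,Jw}-Cg\ge N\lambda-3Cg .$$
If $N<4C$, then $N\lambda\le8Cg$ by (\ref{lam}), and the bound $\gamma_L(S,M)\ge0$ is enough.
\end{proof}

\section{Results for the Infinite Chain}\label{sec:inf}

The kink representation is the $\ell^2$ space of those configurations on $\Z$ which differ at finitely many sites from the step configuration, in which $n_y=N$ for $y\le0$ and $n_y=0$ for $y\geq1$ (see \cite{KNS}). The sector $M$ is given by $\sum_{y\le0}m_y-\sum_{y\ge1}n_y=M$. Each application of $H$ enlarges the interval on which a configuration differs from the step by at most two sites. So the finitely supported vectors are analytic for $H$, and they form a core. The kernel of $H$ in the sector is spanned by a unit vector $\Psi$, and $\gamma(S,M)$ is the bottom of the spectrum on $\Psi^\perp$. The measure $\Psi^2$ is the product of the binomial laws with parameters $(N,\rho_y)$, conditioned on the sector, which is an event of positive probability.

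We approximate by the chains $[-\ell+1,\ell]$ with the same $M$, and set $\mu=M/S$. The finite-volume ground state $\Psi_\ell$ is the normalized restriction of $\Psi$ to configurations that agree with the step outside the interval. Thus $\Psi_\ell\to\Psi$.

Let $J(r)=BB^*$ be the matrix (\ref{J}) on $\ell^2(\Z)$. It is norm continuous in $r$. Since $B^*$ is again injective, $u(\mu)=2\inf\operatorname{spec}J(r)$. In particular $u$ is continuous; it is also even and $2$-periodic. The finite-volume matrix is a principal submatrix of $J(r_\ell)$, where $r_\ell\to r$. Consequently $u_{2\ell}(\mu)\to u(\mu)$, and $u(\mu)\le4(1-\Delta^{-1})$ by (\ref{lam}).

\medskip
\begin{proof}{\bf(of Theorem \ref{main}b, and of Theorem \ref{explicit} for the infinite chain)}
If $\psi$ is finitely supported and $\ell$ is large, then
$$\av{\psi,H\psi}\ge\gamma_{2\ell}(S,M)\big(\|\psi\|^2-\av{\Psi_\ell,\psi}^2\big).$$
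So $\gamma(S,M)\ge\limsup_\ell\gamma_{2\ell}(S,M)$, and both lower bounds pass to the limit.

The upper bound for $N=1$ follows from Proposition \ref{KN}. For $N\ge2$ fix a finitely supported unit vector $w\ge0$, and let $\psi$ be the vector (\ref{trial}) on the infinite chain. It is square summable, because in the product measure $h_x$ is a sum of independent binomial variables with summable means. In finite and in infinite volume alike,
$$H\psi=\sum_x\theta_x\big(p\,m_xn_{x+1}-p'n_xm_{x+1}\big)\Psi .$$
This is a bounded local function times $\Psi$, so $\psi$ is in the domain of $H$. By dominated convergence, $\av{\psi,H\psi}$ and $\|H\psi\|^2$ are the limits of their finite-volume counterparts. Lemma \ref{bochner} and (\ref{upper}) then give
$$\gamma(S,M)\le\frac{\|H\psi\|^2}{\av{\psi,H\psi}}\le(N+C)\av{w,J(r)w}+C(1-\Delta^{-1}).$$
The infimum of $\av{w,J(r)w}$ over such $w$ is $u(\mu)/2\le2(1-\Delta^{-1})$, which finishes the proof.
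\end{proof}

It remains to estimate $u$. The strict inequality below, that $W$ has a positive eigenvalue under the continuum, is among the properties of $W$ listed in \cite{MN}.

\begin{lemma}\label{usize}
For all $\mu$, $\ 2\Delta^{-2}(1-\Delta^{-1})\le u(\mu)<2(1-\Delta^{-1})$. For $|\mu|\le1$,
$$u(\mu)\asymp(1-\Delta^{-1})(\Delta^{-1}+|\mu|).$$
\end{lemma}

\begin{proof}
Write $J=J(r)$, and let $\epsilon$ be multiplication by the $\epsilon_x$ of (\ref{Wz}), so that $2\Delta^{-2}\le\epsilon_x<2$. Since $t_{x-1}+t_{x+1}=\epsilon_xt_x$, we have $Wt=(1-\Delta^{-1})\epsilon t$. The sequence $v=Bt$ is positive and bounded. The Jacobi operator $J_0=2B\epsilon^{-1}B^*$ has bounded, negative off-diagonal entries, and $J_0v=(1-\Delta^{-1})v$. So for finitely supported $\chi$,
\begin{equation}\label{gst}
\av{\chi v,\big(J_0-(1-\Delta^{-1})\big)\chi v}=\sum_x|(J_0)_{x,x+1}|\,v_xv_{x+1}(\chi_{x+1}-\chi_x)^2\ge0 .
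\end{equation}
As $J\ge\Delta^{-2}J_0$, the lower bound follows. For $\chi_x=\max(0,1-|x|/\ell)$ the sum in (\ref{gst}) is $O_\Delta(1/\ell)$. On the other hand,
$$\av{\chi v,(J_0-J)\chi v}=\sum_x\Big(\frac2{\epsilon_x}-1\Big)(B^*\chi v)_x^2$$
stays bounded away from zero as $\ell\to\infty$, because $B^*v=\frac12Wt\ne0$. This gives the strict upper bound.

These two bounds prove the last assertion when $q$ is bounded away from zero. Now let $q$ be small. By symmetry assume $0\le\mu\le1$, that is, $0\le r\le\frac12$. Put $X=1-\rho_0\le\frac12$ and $Y=\rho_1\le q$. Summing the geometric tails of $\rho$ gives
$$\mu=2(X-Y)+O(q^2),\qquad XY=q^2\rho_0(1-\rho_1)\asymp q^2,\qquad J_{00}=X+Y+O(q^2).$$
Since $(X+Y)^2=(X-Y)^2+4XY$, we get $J_{00}\asymp\mu+q$. Every other diagonal entry of $J$ is at least $\frac12$, and the off-diagonal entries are at most $q$ in absolute value. Using $2q|w_0w_{\pm1}|\le8q^2w_0^2+\frac18w_{\pm1}^2$, we find
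$$\min\big(J_{00}-16q^2,\ \tfrac38-2q\big)\le\tfrac12u(\mu)\le J_{00}.$$
So $u(\mu)\asymp\mu+q$ for all $q$ below an absolute constant, as required.
\end{proof}

\begin{proof}{\bf(of Corollary \ref{cor})}
Part a) follows from Theorem \ref{main}b) and the continuity of $u$. Theorems \ref{main}b) and \ref{explicit} together give
$$\gamma(S,M)\asymp(1-\Delta^{-1})+S\,u(M/S),$$
so b) follows from Lemma \ref{usize} and periodicity. Finally, $u$ is continuous and periodic, so $\max_\mu u(\mu)<2(1-\Delta^{-1})$ by Lemma \ref{usize}. With Theorem \ref{main}b) this proves c).
\end{proof}

\end{document}
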